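\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\quotient}{/\hspace{-1.2mm}/}
\newcommand{\ChowQ}{/\hspace{-1.2mm}/_{Ch}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Chow Quotients and Rational Normal Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Giansiracusa's theorem that $\M_{0,n}$ is the Chow
quotient of the variety of configurations of $n$ points on rational normal curves
in $\PP^d$, and that it maps to all the associated geometric invariant theory (GIT)
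quotients. A dimension count produces the morphism to the Chow quotient, and
cross-ratios produce its inverse. The argument treats all $d$ at once, including
Kapranov's case $d=1$, and it requires neither a description of the limit cycles nor
Gale duality. A separate computation with Vandermonde determinants recovers the
relation with conformal blocks.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Configurations of points}
Fix $1\le d\le n-3$. Embedding $\PP^1$ in $\PP^d$ as a rational normal curve turns
$n$ distinct points of the line into a configuration in $\PP^d$, well defined up to
projectivity. Let $U_{d,n}\subseteq(\PP^d)^n$ be the set of these configurations and
let $V_{d,n}$ be its closure, with the reduced structure. The $\SL_{d+1}$-orbits in
$U_{d,n}$ are parameterized by $\mathcal{M}_{0,n}$, so one can ask which
compactifications arise as quotients of $V_{d,n}$. The answer is due to Kapranov for
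$d=1$ \cite[Theorem 4.1.8]{Kap93} and to Giansiracusa in general
\cite[Theorem 1.1]{Gia13}.

\begin{theorem}\label{thm:main}
There is an isomorphism
$\psi:\M_{0,n}\to V_{d,n}\ChowQ\SL_{d+1}$ sending each smooth pointed curve to the
closure of the corresponding orbit. For every ample linearization $L$ on $V_{d,n}$
with a semistable point there is a morphism
$\varphi:\M_{0,n}\to V_{d,n}\quotient_L\SL_{d+1}$ sending each smooth pointed curve
to the class of the corresponding orbit. If $L$ is effective, meaning that it has a
stable point, then $\varphi$ is birational.
\end{theorem}

Our proof rests on two observations. First, a nonnegative line bundle of degree at
most $d$ on a tree of lines has at most $d+1$ independent sections. Hence the limits
of configurations over a fixed stable curve depend on at most $(d+1)^2-1$ parameters,
which is the dimension of a general orbit. Since $\M_{0,n}$ is smooth, this bound
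alone makes $\psi$ regular. Second, projection from $d-1$ points of a rational normal
curve recovers the cross-ratio of any four others. That cross-ratio is regular on a
suitable GIT quotient, hence on the Chow quotient, and cross-ratios embed $\M_{0,n}$.
The argument occupies \S\ref{section:limits} and \S\ref{section:chow}. Like the
original, it uses Kapranov's general morphism from Chow quotients to GIT quotients,
and we include a proof of that in \S\ref{section:GIT}.

\subsection{Earlier work}
The proof in \cite{Gia13} constructs a candidate limit cycle for each stable curve and
shows that it lies in every limit. Equality comes from a comparison of homology
classes, which needs an enumerative induction over maximally degenerate curves. The
resulting morphism is shown to be an embedding by pushing cycles forward to the case
$n=d+3$, applying Gale duality for Chow quotients, and invoking the theorem for $d=1$.
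None of these steps is needed here. On the other hand, that proof describes the
boundary cycles explicitly, which ours does not. Other proofs for $d=1$ appear in
\cite{GG11} and, in terms of Grassmannians of lines, in \cite{SO26}.

Several of our ingredients have been used nearby. Stable maps are mentioned in
\cite{Gia13} as another way to define $V_{d,n}$, and Giansiracusa, Jensen and Moon
\cite{GJM13} construct morphisms from $\M_{0,n}$ to a larger family of GIT quotients
by taking a quotient of $\M_{0,n}(\PP^d,d)$. A related link between orbit closures
and quantum cohomology is developed in \cite{LPST20}. The cross-ratio embedding goes
back to \cite{GHP88}, and its use for detecting an isomorphism with a Chow quotient
comes from \cite{GG11,Gia13}. Projection from marked points appears in
\cite[Theorem 1.6.6]{Kap93}.

\subsection{Conformal blocks}
Let $D_k^{\mathfrak{sl}_n}$ be the level one conformal blocks line bundle on
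$\M_{0,n}$ for $\mathfrak{sl}_n$ with weights $(\omega_k,\ldots,\omega_k)$. The second
theorem of \cite{Gia13} says that the symmetric GIT polarization pulls back to the ray
spanned by $D_{d+1}^{\mathfrak{sl}_n}$. This also has a short direct proof, with the
constant determined.

\begin{theorem}\label{thm:CB}
Let $L=\mathcal{O}(d+1,\ldots,d+1)$, and let $\mathcal{L}$ be the $\mathbb{Q}$-line
bundle on $V_{d,n}\quotient_L\SL_{d+1}$ to which it descends. Then
$\varphi^*\mathcal{L}=D_{d+1}^{\mathfrak{sl}_n}$ in $N^1(\M_{0,n})$.
\end{theorem}

This equality was proved, for arbitrary weights, by Giansiracusa and Gibney
\cite{GG12} through an induction using the Gale transform. We compute the divisor of
a single invariant instead, in \S\ref{section:CB}. The description of these divisor
classes by quadratic forms and cyclic orderings is due to Fedorchuk \cite{Fed14}.
The proof of Theorem \ref{thm:main} does not use \S\ref{section:CB}.

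\section{Limits of configurations}\label{section:limits}

The ground field is $\mathbb{C}$. We abbreviate
\[
G=\SL_{d+1},\qquad r=\dim G=(d+1)^2-1,\qquad X=(\PP^d)^n,\qquad V=V_{d,n}.
\]
For $t=(\PP^1,t_1,\ldots,t_n)\in\mathcal{M}_{0,n}$, let $O_t\subseteq X$ be the set of
configurations $(f(t_1),\ldots,f(t_n))$, where $f$ embeds $\PP^1$ as a rational normal
curve. This is a single $G$-orbit. Any $d+2$ of its points form a projective frame, so
it has dimension $r$. Put $Z_t=\overline{O}_t$ and
\[
W^\circ=\{(t,x)\mid t\in\mathcal{M}_{0,n},\ x\in O_t\},\qquad
W=\overline{W^\circ}\subseteq\M_{0,n}\times X.
\]
Placing $t_1,t_2,t_3$ at $0,1,\infty$ exhibits $W^\circ$ as the image of
$\mathcal{M}_{0,n}\times G$, so $W$ is irreducible of dimension $n-3+r$. Every
component of a fiber of $W\to\M_{0,n}$ therefore has dimension at least $r$, while the
general fiber of $W\smallsetminus W^\circ$ has smaller dimension. Thus $W_t=Z_t$ for
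general $t$. The key point is that the fiber dimension never jumps.

\begin{lemma}\label{lem:dim}
For every stable curve $C\in\M_{0,n}$ we have $\dim W_C\le r$.
\end{lemma}

\begin{proof}
Stable maps of genus zero and degree $d$ have a projective moduli space
$\M_{0,n}(\PP^d,d)$, and stabilizing the source and evaluating at the marked points
defines a morphism from it to $\M_{0,n}\times X$ \cite{FP97}. The image is closed and
contains $W^\circ$, so it contains $W$. Each point of $W_C$ is therefore of the form
$(f(p_1),\ldots,f(p_n))$, where $f$ is a degree $d$ map to $\PP^d$ from a nodal genus
zero curve $(C',p_1,\ldots,p_n)$ whose stabilization is $C$.

Repeatedly discard the components of $C'$ that have just one special point (a node or
marked point), and call the result $D$. No marked point is lost, and $D$ is obtained
from $C$ by inserting chains of lines at nodes and marked points. A line with two
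special points has no moduli, so the pointed curve $D$ is determined by the lengths of
these chains. The line bundle $A=f^*\mathcal{O}(1)|_D$ is determined by its degrees on
the components of $D$. So there are only countably many possible pairs $(D,A)$, up to
isomorphism.

The degrees of $A$ on the components are nonnegative with sum at most $d$. Attaching
one component at a time shows that $h^0(D,A)=\deg A+1\le d+1$. Once $(D,A)$ is fixed,
the map $f|_D$ is given by a point in an open subset of
\[
\PP\big(H^0(D,A)^{\oplus(d+1)}\big),
\]
which has dimension at most $(d+1)^2-1=r$. Hence $W_C$ is covered by countably many
constructible sets of dimension at most $r$. As $\mathbb{C}$ is uncountable,
$\dim W_C\le r$.
\end{proof}

\begin{remark}
The lemma also follows from the known flatness of $\M_{0,n}(\PP^d,d)\to\M_{0,n}$; see
\cite[Chapter 2]{KV07}. The proof above needs only that limits of maps exist.
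\end{remark}

\section{Chow Quotients}\label{section:chow}

\subsection{Background}\label{section:background}
We follow \cite[\S0.1]{Kap93}. Let $X\subseteq\PP^N$ be the Segre embedding. An
effective $r$-cycle $Z$ with support $|Z|$ is determined by its Chow form
$R_Z(\ell_0,\ldots,\ell_r)$. This is a multihomogeneous polynomial in $r+1$ linear
forms on $\PP^N$, defined up to scale, which vanishes exactly when the $\ell_i$ have a
common zero on $|Z|$. It is irreducible if $Z$ is a subvariety. The Chow forms of
cycles of a given degree make up a closed subvariety of a projective space of
polynomials. The Chow quotient
\[
Q=V\ChowQ G
\]
is the closure there of the set of cycles $Z_t$ with $t$ general. It carries the
reduced structure, and we do not normalize it. Every cycle in $Q$ is $G$-invariant and
supported on $V$, since these are closed conditions.

We use two facts from GIT. The first is Kapranov's general theorem
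\cite[Theorem 0.4.3]{Kap93}, in the following form. It is proved in
\S\ref{section:GIT}.

\begin{proposition}\label{prop:GIT}
Let $L$ be an ample linearization on $V$ with $V^{ss}\ne\varnothing$, and let
$\pi:V^{ss}\to V\quotient_LG$ be the quotient map. Then every cycle in $Q$ contains a
semistable point, and there is a morphism $\rho_L:Q\to V\quotient_LG$ with
$\rho_L(Z_t)=\pi(O_t)$ for general $t$.
\end{proposition}

The second is the numerical criterion \cite[Example 3.3.24]{DH98}. Positive rational
weights $w_1,\ldots,w_n$ with sum $d+1$ define a fractional linearization on $X$, and
so on $V$. A configuration $x$ is semistable if and only if
\begin{equation}\label{eq:ss}
\sum_{x_i\in\Lambda}w_i\le\dim\Lambda+1
\quad\text{for every linear subspace }\varnothing\ne\Lambda\subsetneq\PP^d,
\end{equation}
and stable if and only if all these inequalities are strict. In particular, if every
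$w_i<1$ then all of $U_{d,n}$ is stable.

\subsection{Proof of Theorem \ref{thm:main}}
We construct $\psi$, show that each cross-ratio factors through it, and conclude that
it is an isomorphism.

\subsubsection*{Extending the map}
We use the standard construction of a relative Chow form. Let $P$ be the product of
$r+1$ copies of the dual of $\PP^N$, and set
\[
\Sigma=\{(C,\ell_0,\ldots,\ell_r)\in\M_{0,n}\times P\mid
\text{the $\ell_i$ have a common zero on }W_C\}.
\]
This is the image of a bundle over $W$ with fiber $(\PP^{N-1})^{r+1}$, so it is closed
and irreducible. Its fiber over a general $t$ is the hypersurface $R_{Z_t}=0$, so it
is a prime divisor. Since $\M_{0,n}$ is smooth, $\Sigma$ is Cartier. As
$\operatorname{Pic}(\M_{0,n}\times P)=\operatorname{Pic}\M_{0,n}\oplus
\operatorname{Pic}P$, it is cut out by a multihomogeneous form $R$ in the $\ell_i$
whose coefficients are sections of a line bundle on $\M_{0,n}$.

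By Lemma \ref{lem:dim}, for each $C$ there are $r+1$ linear forms with no common zero
on $W_C$. So the coefficients of $R$ never vanish simultaneously, and they define a
morphism $\psi$ from $\M_{0,n}$ to a projective space of polynomials. The general
fiber of $\Sigma$ is reduced, so $\psi(t)=R_{Z_t}$ for general $t$. As $\M_{0,n}$ is
projective, we obtain a surjective morphism
\[
\psi:\M_{0,n}\to Q.
\]
By construction the cycle $\psi(C)$ has support $W_C$.

\subsubsection*{Cross-ratios}
For a four-element subset $I\subseteq\{1,\ldots,n\}$, let
$\chi_I:\M_{0,n}\to\M_{0,4}\cong\PP^1$ be the morphism that forgets the other markings.
On $\mathcal{M}_{0,n}$ it is the cross-ratio of the points indexed by $I$.

\begin{lemma}\label{lem:cross}
Each $\chi_I$ factors through $\psi$.
\end{lemma}

\begin{proof}
Since $n\ge d+3$, we can choose a set $J$ of $d-1$ indices disjoint from $I$. Let
$w^0_i$ be $1$ for $i\in J$, $\frac12$ for $i\in I$, and $0$ otherwise. Let $L$ be
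the linearization with weights
\[
w_i=(1-\epsilon)w_i^0+\epsilon\,\frac{d+1}{n},\qquad \epsilon=\frac{1}{2d+2}.
\]
These lie strictly between $0$ and $1$ and have sum $d+1$, so $U_{d,n}$ is stable.

Let $x\in V$ be semistable. By \eqref{eq:ss}, the $w^0$-weight in a proper subspace
$\Lambda$ is at most $(\dim\Lambda+1)/(1-\epsilon)<\dim\Lambda+\frac32$. That weight
lies in $\frac12\mathbb{Z}$, so it is at most $\dim\Lambda+1$. It follows that the
points $x_j$, $j\in J$, span a subspace $\Pi$ of codimension two (empty if $d=1$),
that $\Pi$ contains none of the points $x_i$, $i\in I$, and that a hyperplane through
$\Pi$ contains at most two of them. Projecting from $\Pi$ therefore gives four points
of $\PP^1$, no three equal, and these have a cross-ratio in $\PP^1$. Explicitly, if
$I=\{a,b,c,e\}$ and $[ij]=\det(x_J,x_i,x_j)$, it is
\[
\big([ab][ce]:[ac][be]\big).
\]
This is a $G$-invariant morphism $V^{ss}\to\PP^1$, so it descends to a morphism
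$\gamma_I:V\quotient_LG\to\PP^1$.

Projection from $d-1$ points of a rational normal curve maps the curve isomorphically
to $\PP^1$. Hence $\gamma_I(\pi(O_t))=\chi_I(t)$. The morphisms
$\gamma_I\circ\rho_L\circ\psi$ and $\chi_I$ thus agree for general $t$, and so they
are equal.
\end{proof}

\subsubsection*{The isomorphism}
The next fact is well known \cite{GHP88,GG11}. We include the argument.

\begin{lemma}\label{lem:embed}
The morphism $\chi=(\chi_I)_I:\M_{0,n}\to(\PP^1)^{\binom n4}$ is a closed embedding.
\end{lemma}

\begin{proof}
The case $n=4$ is clear. For the step from $n$ to $n+1$, recall that
$\M_{0,n+1}\to\M_{0,n}$ is the universal curve \cite{Knu83}. By induction the $\chi_I$
with $n+1\notin I$ embed the base. By properness it suffices to show that the
remaining $\chi_I$ separate points and tangent vectors on each fiber
$(C,p_1,\ldots,p_n)$. For $I=\{i,j,k,n+1\}$, the restriction $\chi_I|_C$ is the
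retraction of $C$ onto the unique component on which $p_i,p_j,p_k$ have distinct
images. By stability, every component occurs for some $i,j,k$. Two distinct points of
$C$ are separated by retraction onto the first component of the shortest chain joining
them. At any point, the retractions onto the one or two components through it separate
tangent vectors.
\end{proof}

By Lemma \ref{lem:cross}, the closed embedding $\chi$ factors through $\psi$. Since
$Q$ is separated, $\psi$ is itself a closed embedding. It is surjective and $Q$ is
reduced, so it is an isomorphism.

\subsubsection*{The morphisms to GIT quotients}
So far we know that $\psi(t)=Z_t$ for general $t$. The $Z_t$ all have the same degree,
because configurations in linearly general position have homologous orbit closures
\cite[Proposition 2.1.7]{Kap93}. As the support $W_t$ of $\psi(t)$ contains $Z_t$, we
get $\psi(t)=Z_t$ for every $t\in\mathcal{M}_{0,n}$.

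Now let $L$ be any ample linearization on $V$ with a semistable point, and put
$\varphi=\rho_L\circ\psi$. By Proposition \ref{prop:GIT} each $Z_t$ meets the invariant
open set $V^{ss}$, so $O_t\subseteq V^{ss}$. The equality $\varphi(t)=\pi(O_t)$ holds
for general $t$, hence for all $t\in\mathcal{M}_{0,n}$. In particular $\varphi$ is
dominant. If $L$ has a stable point, then for general $t$ the orbit $O_t$ is stable
and so is an entire fiber of $\pi$. Distinct $t$ give distinct orbits, so $\varphi$ is
generically injective and hence birational. This proves Theorem \ref{thm:main}.
\hfill$\Box$

\begin{remark}
The theorem holds equally for the seminormal Chow variety of \cite{Kol96}. Indeed,
$\M_{0,n}$ is normal, so $\psi$ lifts to the seminormalization, and a lift of a closed
embedding is a closed embedding.
\end{remark}

\begin{remark}
The proof shows that $Q$ embeds in a product of $\binom n4$ GIT quotients of $V$. An
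embedding of the Chow quotient of $(\PP^d)^n$ in the inverse limit of its GIT quotients
is the subject of the recent \cite[Theorem 1.13]{HHH26}, which we do not use.
\end{remark}

\section{GIT quotients}\label{section:GIT}

In this section we prove Proposition \ref{prop:GIT}. We use only the definitions in
\S\ref{section:background}, and nothing special to rational normal curves.

\subsection{Invariant functions}
The idea, taken from \cite[(0.4.9)]{Kap93}, is to average a function over a linear
section of a cycle. We weight the average so that poles on other components of the
cycle do no harm.

\begin{lemma}\label{lem:trace}
Let $Z\in Q$, and let $u$ be a $G$-invariant rational function on $V$ that is regular
at some point $x\in|Z|$. Then there is a regular function on a neighborhood of $Z$ in
$Q$ whose value at $Z_t$ is $u(O_t)$ for general $t$.
\end{lemma}

\begin{proof}
General linear forms $\ell_1,\ldots,\ell_r$ vanishing at $x$ cut $|Z|$ in a finite set
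$F$. Choose $\ell_0$ with no zero on $F$, and let
$\mathbb{A}=\{\ell_0\ne0\}\subseteq\PP^N$. The condition
$R_{Z'}(\ell_0,\ldots,\ell_r)\ne0$ defines an open neighborhood $Q_0$ of $Z$ in $Q$.
For $Z'\in Q_0$ the set $|Z'|\cap\{\ell_1=\cdots=\ell_r=0\}$ is a finite subset of
$\mathbb{A}$. The vanishing property of the Chow form gives
\[
\frac{R_{Z'}(T\ell_0-\ell,\ell_1,\ldots,\ell_r)}{R_{Z'}(\ell_0,\ell_1,\ldots,\ell_r)}
=\prod_j\Big(T-\frac{\ell}{\ell_0}(y_j)\Big)
\]
for all linear forms $\ell$, where the $y_j$ list this set with positive
multiplicities. For a polynomial $h$ on $\mathbb{A}$, put $\Tr(h)(Z')=\sum_jh(y_j)$.
The coefficients of the left side are regular on $Q_0$, so by Newton's identities
$\Tr(h)$ is regular whenever $h$ is a power of some $\ell/\ell_0$. Such powers span
the polynomial ring, so $\Tr(h)$ is regular on $Q_0$ for all $h$.

Write $u=g/h$ on $V\cap\mathbb{A}$, with $g,h$ polynomials and $h(x)\ne0$. After
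multiplying both by a suitable polynomial, we may assume that $h$ also vanishes on
$F\smallsetminus\{x\}$. Then $\Tr(h)(Z)$ is a positive multiple of $h(x)$, so
$\Tr(g)/\Tr(h)$ is regular near $Z$. For general $t$, the identity $g=u(O_t)\,h$ holds
on $O_t\cap\mathbb{A}$ and hence on $Z_t\cap\mathbb{A}$. So $\Tr(g)/\Tr(h)$ takes the
value $u(O_t)$ at $Z_t$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:GIT}}
Write $Y=V\quotient_LG$. The set
\[
\{(Z,x)\in Q\times V^{ss}\mid x\in|Z|\}
\]
is closed, and it is invariant under the action of $G$ on the second factor. The map
$Q\times V^{ss}\to Q\times Y$ is a good quotient, so it takes closed invariant sets to
closed sets \cite[Chapter 1]{MFK94}. Since $Y$ is projective, the image of our set in
$Q$ is closed. It contains $Z_t$ for general $t$, so it is all of $Q$. Thus every
$Z\in Q$ contains a semistable point $x$.

Choose an affine open neighborhood $Y_0$ of $\pi(x)$. Its coordinate functions pull
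back to invariant rational functions on $V$ that are regular at $x$. By Lemma
\ref{lem:trace} they define a morphism from a neighborhood of $Z$ to $Y_0$ that sends
$Z_t$ to $\pi(O_t)$ for general $t$. These local morphisms agree on a dense set, so
they glue to give $\rho_L$. \hfill$\Box$

\section{Conformal Blocks}\label{section:CB}

\subsection{Degrees on F-curves}
Let $D_S=D_{S^c}$ be the boundary divisor of $\M_{0,n}$ with the markings in $S$ on one
side of a node. Let $F$ be the F-curve of a partition
$\{1,\ldots,n\}=N_1\sqcup\cdots\sqcup N_4$. Such curves span $N_1(\M_{0,n})$
\cite{Kee92}. If $f(S)=f(S^c)$ and $f$ vanishes on singletons, then
\cite[Lemma 4.3]{KM96} gives
\begin{equation}\label{eq:F}
\Big(\sum_{\{S,S^c\}}f(S)D_S\Big)\cdot F
=\sum_{j=2}^4f(N_1\cup N_j)-\sum_{j=1}^4f(N_j).
\end{equation}
Put $k=d+1$, and let $\nu_j\in\{0,\ldots,n-1\}$ be the residue of $k|N_j|$ modulo $n$.
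Number the parts so that $\nu_1\le\cdots\le\nu_4$, and write $\sum\nu_j=\sigma n$ with
$\sigma\in\{0,1,2,3\}$. Fakhruddin's formula \cite[Proposition 5.2]{Fak12} says that
$D_k^{\mathfrak{sl}_n}\cdot F$ is $\min(\nu_1,n-\nu_4)$ if $\sigma=2$, and zero
otherwise.

\subsection{Proof of Theorem \ref{thm:CB}}
Take $p$ large and divisible, so that $\mathcal{L}^p$ is a line bundle generated by
$H^0(V,L^p)^G$ and every section of $L^p$ on $V$ extends to $X$. By reductivity and the
first fundamental theorem of invariant theory, $H^0(V,L^p)^G$ is spanned by products
$s=[I_1]\cdots[I_{pn}]$ of $k\times k$ determinants in which each index occurs $pk$
times.

At the configuration $x_i=(1,t_i,\ldots,t_i^d)$, the determinant $[I]$ is the
Vandermonde product of the differences $t_j-t_i$ with $i<j$ in $I$. So $\varphi^*s$ has
no zero on $\mathcal{M}_{0,n}$. Scaling the $t_i$ with $i\in S$ to zero gives a curve
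transverse to $D_S$, along which $[I]$ vanishes to order $\binom{|I\cap S|}{2}$. The
sum $\sum_l|I_l\cap S|=pk|S|$ does not depend on $s$. Hence a ratio $s/s'$ has order
$\frac12(e_s(S)-e_{s'}(S))$ along $D_S$, where
\[
e_s(S)=\sum_{l=1}^{pn}\Big(|I_l\cap S|-\frac{k|S|}{n}\Big)^2.
\]
Let $q(z)=\bar z(n-\bar z)$, where $\bar z\in\{0,\ldots,n-1\}$ is the residue of $z$.
Then $e_s(S)\ge\frac pn\,q(k|S|)$, with equality when the integers $|I_l\cap S|$ differ
by at most one. Equality does occur: list each index $pk$ times in a row, starting with
those in $S$, and deal the list cyclically into $pn$ sets. No set receives an index
twice, because $k<n$. Since the $\varphi^*s$ have no common zero, each of them has
divisor
\[
\sum_{\{S,S^c\}}\frac12\Big(e_s(S)-\frac pn\,q(k|S|)\Big)D_S.
\]

The coefficient here is symmetric in $S,S^c$ and vanishes on singletons, so
\eqref{eq:F} applies. The term $e_s$ contributes nothing, because
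$\sum_{j=2}^4(\lambda_1+\lambda_j)^2=\sum_{j=1}^4\lambda_j^2$ whenever
$\sum\lambda_j=0$. Using $q(z)=z(n-z)+2n\max(z-n,0)$ for $0\le z\le2n$, we find
\begin{align*}
\varphi^*\mathcal{L}\cdot F
&=\frac1{2n}\Big(\sum_{j=1}^4q(\nu_j)-\sum_{j=2}^4q(\nu_1+\nu_j)\Big)\\
&=(\sigma-1)\nu_1-\sum_{j=2}^4\max(\nu_1+\nu_j-n,0).
\end{align*}
If $\sigma\le1$, every term vanishes. If $\sigma=3$, every $\nu_1+\nu_j$ exceeds $n$
and the last sum equals $2\nu_1$, so the degree is again zero. If $\sigma=2$, then
$\nu_1+\nu_2\le\nu_1+\nu_3\le n$ and the degree is $\min(\nu_1,n-\nu_4)$. This agrees
with Fakhruddin's formula on every F-curve. \hfill$\Box$

\end{document}
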